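# Almost inner derivations of simple Lie superalgebras, without computing the derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serganova and Vaintrob proved that every almost inner derivation of a finite-dimensional simple complex Lie superalgebra is inner. Their proof computes all outer derivations of all simple superalgebras and then excludes them type by type. We give a short direct proof in which no derivation algebra is computed.

## 1. Introduction

A homogeneous derivation $D$ of a Lie superalgebra $L$ is *almost inner* if
$$Dx\in[L,x]\qquad\text{for every homogeneous }x\in L. \tag{1}$$
An arbitrary derivation is almost inner if its even and odd components are.

**Theorem** (Serganova–Vaintrob [SV, Theorem 4.1]). *Every almost inner derivation of a finite-dimensional simple Lie superalgebra over $\mathbb C$ is inner.*

**The known proof.** The theorem answers a question of Kunyavskii. The only proof I know of is the one in [SV]. It starts from Kac's classification of simple Lie superalgebras [K] and has two stages.

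The first stage determines $\operatorname{Der}L$ for every simple $L$. The answer was stated by Kac. Its proof in [SV, §3] takes five lemmas and a corollary, with separate computations for $\tilde S(n)$, the Hamiltonian series and $\mathfrak{psl}(2|2)$. The last of these uses $D(2,1;-1)$.

The second stage excludes the outer derivations by four arguments:

- invariant polynomials and orbit closures, for the Euler derivations;
- a degree count, for the additional derivation of the Hamiltonian series;
- a matrix equation, for $\mathfrak{psq}(n)$;
- the ideal property of almost inner derivations, for $\mathfrak{psl}(2|2)$.

**What is new.** We remove the first stage by using (1) at the start. Apply it to the bottom component $V$ of $L$, which is a simple module over a reductive subalgebra. This gives $D(V)\subset[L,V]$. Now $V$ may occur twice in $L$, and this is what makes the derivations of $\mathfrak{psl}(2|2)$ and of the Hamiltonian series exceptional. But, except for $\mathfrak{psq}(n)$, it occurs **only once in $[L,V]$**. So $D$ is governed by a single scalar.

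The argument treats the $\mathbb Z$-graded superalgebras and all the others together. Only $\mathfrak{psq}(n)$ needs an additional step, which consists of taking one trace. We use no description of $\operatorname{Der}L$, no invariant theory, and no ideal property.

Like [SV], we rely on Kac's list. Steps 1 and 3 below are standard devices, and versions of them appear in [SV, Lemmas 3.3 and 3.5]. The fact that $[L,V]$ misses the top degree is used for one particular derivation in [SV, Lemma 4.3]. The idea of testing $\mathfrak{psq}(n)$ on a matrix with $\operatorname{tr}x=\operatorname{tr}x^{-1}=0$ also comes from [SV]. No result of that paper is assumed.

## 2. Kac's list

We recall the classification [K, Theorem 5] and the standard descriptions of the superalgebras in it [K, Chapters 2 and 3]. For the Cartan series see also [G, §2.3].

Every finite-dimensional simple complex Lie superalgebra with nonzero odd part appears in one of the two tables below. Each has a decomposition
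$$L=L_{-1}\oplus L_0\oplus\dots\oplus L_N,\qquad V:=L_{-1},\quad \mathfrak g:=L_0,$$
where $L_i$ has the parity of $i$ and
$$[L_i,L_j]\subset L_{i+j}\quad\text{for }(i,j)\ne(-1,-1).$$
Here $L_k=0$ for $k>N$. The Lie algebra $\mathfrak g$ is reductive, its centre acts on each $L_i$ by scalars, and $V$ is a simple $\mathfrak g$-module. The tables give $V$ up to dualizing tensor factors and omit the action of the centre.

**Graded case: $[V,V]=0$.**

| $L$ | $\mathfrak g$ | $V$ | $N$ |
|---|---|---|---|
| $\mathfrak{sl}(m\vert n)$, $m>n\ge1$ | $\mathfrak{sl}_m\oplus\mathfrak{sl}_n\oplus\mathbb C$ | $\mathbb C^m\otimes\mathbb C^n$ | $1$ |
| $\mathfrak{osp}(2\vert 2n)$ | $\mathfrak{sp}_{2n}\oplus\mathbb C$ | $\mathbb C^{2n}$ | $1$ |
| $\mathfrak{psl}(n\vert n)$, $n\ge2$ | $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ | $\mathbb C^n\otimes\mathbb C^n$ | $1$ |
| $\mathfrak{spe}(n)$, $n\ge3$ | $\mathfrak{sl}_n$ | $\Lambda^2\mathbb C^n$ | $1$ |
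| $W(n)$, $n\ge3$ | $\mathfrak{gl}_n$ | $\mathbb C^n$ | $n-1$ |
| $S(n)$, $n\ge4$ | $\mathfrak{sl}_n$ | $\mathbb C^n$ | $n-2$ |
| $H(n)$, $n\ge5$ | $\mathfrak{so}_n$ | $\mathbb C^n$ | $n-3$ |

**Ungraded case: $0\ne[V,V]\subset L_N$.**

| $L$ | $\mathfrak g$ | $V$ | $N$ |
|---|---|---|---|
| $\mathfrak{osp}(m\vert 2n)$, $m\ne2$ | $\mathfrak{so}_m\oplus\mathfrak{sp}_{2n}$ | $\mathbb C^m\otimes\mathbb C^{2n}$ | $0$ |
| $D(2,1;\alpha)$ | $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ | $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$ | $0$ |
| $G(3)$ | $\mathfrak{sl}_2\oplus G_2$ | $\mathbb C^2\otimes\mathbb C^7$ | $0$ |
| $F(4)$ | $\mathfrak{sl}_2\oplus\mathfrak{so}_7$ | $\mathbb C^2\otimes\mathbb C^8$ | $0$ |
| $\mathfrak{psq}(n)$, $n\ge3$ | $\mathfrak{sl}_n$ | adjoint | $0$ |
| $\tilde S(n)$, $n\ge4$ even | $\mathfrak{sl}_n$ | $\mathbb C^n$ | $n-2$ |

The superalgebra $W(n)$ consists of the vector fields $\sum f_j\partial_j$ in odd variables $\xi_1,\dots,\xi_n$, with $\deg f_j=i+1$ in $L_i$. Its subalgebra $S(n)$ is defined by $\sum\partial_jf_j=0$. Put $\omega=\xi_1\cdots\xi_n$. Then $\tilde S(n)$ is obtained from $S(n)$ by replacing $L_{-1}$ with the span of the fields $(1+\omega)\partial_j$. The simple Hamiltonian superalgebra $H(n)$, called $SH(n)$ in [SV], has $L_i\cong\Lambda^{i+2}\mathbb C^n$.

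Let $P=L_0\oplus\dots\oplus L_N$, a proper subalgebra of $L$. The bracket relations give
$$[L,V]\subset V\oplus M,\qquad M:=\begin{cases}L_0\oplus\dots\oplus L_{N-1}&\text{in the graded case,}\\ P&\text{in the ungraded case.}\end{cases}\tag{2}$$

**Lemma.**

(a) *If $p\in P$ and $[V,p]=0$, then $p=0$. In particular, $\mathfrak g$ acts faithfully on $V$.*

(b) *$\operatorname{Hom}_{\mathfrak g}(V,M)=0$ unless $L=\mathfrak{psq}(n)$.*

(c) *In the graded case, if $\mathfrak g$ is semisimple, there is $x\in L_N$ with $x\notin[\mathfrak g,x]$.*

*Proof.* (a) By the Poincaré–Birkhoff–Witt theorem, $U(L)=U(P)+U(L)V$. So the ideal generated by all such $p$ lies in $P$. It is zero because $L$ is simple.

(b) If $N\le1$, then $M=\mathfrak g$. A faithful simple module occurs in a reductive algebra $\mathfrak g$ only if $\mathfrak g$ is simple and the module is adjoint. In the tables this happens only for $\mathfrak{psq}(n)$.

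For $W(n)$, $S(n)$ and $\tilde S(n)$, a scalar matrix $\zeta$ in the corresponding group $GL_n$ or $SL_n$ acts on $L_i$ by $\zeta^i$. These central characters are distinct for $-1\le i\le N$.

For $H(n)$, the module $M$ is the sum of the $\Lambda^j\mathbb C^n$ with $2\le j\le n-2$. Each is simple or, when $j=n/2$, a sum of two simple modules of equal dimension. Since $n\ge5$, all these simple modules have dimension greater than $n=\dim V$.

(c) There are four such series. For $\mathfrak{psl}(n|n)$, the module $L_N$ is the space of $n\times n$ matrices, with action $x\mapsto ax-xb$ for $a,b\in\mathfrak{sl}_n$. For $\mathfrak{spe}(n)$ and $S(n)$, it is the space of symmetric matrices, with action $x\mapsto ax+xa^{t}$ for $a\in\mathfrak{sl}_n$. (For $S(n)$, note that $\sum x_{jk}\,\partial_j(\omega)\,\partial_k$ is divergence-free exactly when $x_{jk}=x_{kj}$.) In these three cases take $x=I$: every matrix in $[\mathfrak g,x]$ is traceless.

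For $H(n)$ we have $L_N\cong\Lambda^{n-1}\mathbb C^n\cong\mathbb C^n$. Since $[\mathfrak g,x]\perp x$, any non-isotropic $x$ will do. ∎

## 3. Proof of the theorem

If the odd part of $L$ is zero, then $L$ is a simple Lie algebra and all its derivations are inner. So let $L$ be as in §2, and let $D$ be a homogeneous almost inner derivation. Subtracting an inner derivation of the same parity preserves (1). We show that such subtractions reduce $D$ to zero.

**Step 1. We may assume that $D(\mathfrak g)=0$, so that $D$ is a map of $\mathfrak g$-modules.**

By Weyl's theorem, the $\mathfrak g$-module $\operatorname{Der}L\subset\operatorname{End}L$ is completely reducible. Choose a $\mathbb Z/2$-graded $\mathfrak g$-stable complement $C$ to the ideal $\operatorname{ad}L$. We may assume that $D\in C$. For $a\in\mathfrak g$ we have
$$\operatorname{ad}(Da)=[D,\operatorname{ad}a]\in C\cap\operatorname{ad}L=0,$$
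so $Da=0$.

**Step 2. $D$ acts on $V$ by a scalar $\lambda$, and $\lambda=0$ if $D$ is odd.**

By Schur's lemma and parity, it suffices to show that $D(V)\subset V$. By (1) and (2), $D(V)\subset V\oplus M$. So part (b) of the Lemma proves the claim unless $L=\mathfrak{psq}(n)$.

In $\mathfrak{psq}(n)$, the even part is $\mathfrak{gl}_n/\mathbb CI$, the odd part is $V=\mathfrak{sl}_n$, and $[x,y]=xy+yx \bmod \mathbb CI$ for odd $x,y$. An even $D$ preserves $V$. If $D$ is odd, Schur's lemma gives a constant $c$ with $Dx=cx\bmod\mathbb CI$ for all $x\in V$. Let $x$ be the diagonal matrix whose entries are the $n$ distinct $n$-th roots of unity, so that $\operatorname{tr}x=\operatorname{tr}x^{-1}=0$. By (1), there are $y\in\mathfrak{sl}_n$ and $t\in\mathbb C$ with
$$xy+yx=cx+tI .$$
Multiplying by $x^{-1}$ and taking traces gives $0=cn$. Hence $D(V)=0$.

**Step 3. $D$ acts on $L_i$ by $-i\lambda$ for every $i$.**

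This holds for $i=-1$ and $i=0$. Let $i\ge1$ and assume it for $i-1$. For $x\in L_i$ and $v\in V$,
$$-(i-1)\lambda[v,x]=D[v,x]=\lambda[v,x]+(-1)^{|D|}[v,Dx].$$
Since $\lambda=0$ when $D$ is odd, this says in either parity that $[v,\,Dx+i\lambda x]=0$. By (1), $Dx\in[L,L_i]\subset P$. Part (a) of the Lemma now gives $Dx+i\lambda x=0$.

**Step 4. We may assume that $\lambda=0$.**

Only even $D$ need be considered. There are three possibilities.

- *$[V,V]\ne0$.* On this subspace of $L_N$, the derivation $D$ acts both by $2\lambda$ and by $-N\lambda$. Hence $\lambda=0$.

- *$[V,V]=0$ and $\mathfrak g$ is semisimple.* Take $x\in L_N$ as in part (c) of the Lemma. By (1) and the grading,
$$-N\lambda x=Dx\in[L,x]\cap L_N=[\mathfrak g,x].$$
Since $N\ge1$, this forces $\lambda=0$.

- *$\mathfrak g$ has a central element $z\ne0$.* By part (a) of the Lemma, $z$ acts on $V$ by a nonzero scalar. Subtracting a multiple of $\operatorname{ad}z$ from $D$ makes $\lambda=0$ and preserves $D(\mathfrak g)=0$.

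With $\lambda=0$, Step 3 gives $D=0$. This proves the theorem. ∎

**Remark.** The proof gives slightly more. On the intermediate components $L_i$ with $0<i<N$, condition (1) was used only to obtain $D(L_i)\subset P$. This inclusion also follows from Step 1, because part (b) of the Lemma and complete reducibility give $\operatorname{Hom}_{\mathfrak g}(L_i,V)=0$. Thus a homogeneous derivation is inner as soon as $Dx\in[L,x]$ for all $x\in L_{-1}\cup L_N$.
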